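\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]

\newcommand{\thm}[1]{Theorem~\ref{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\one}{\mathbf{1}}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Energy equality across a H\"older curve]{A short proof of the energy equality across a H\"older curve for the 3D Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Shvydkoy showed that a weak solution of the 3D Navier-Stokes equations
which lies in the energy class and in $L^3L^{9/2}$ obeys the generalized
energy equality if its gradient is locally in $L^3L^{9/5}$ off the graph
of a $C^{1/2}$ curve. We give a short proof that uses no commutator and no
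smoothing of the curve, and has one error estimate. It also covers
countably many curves, with a weaker condition on $\curl u\times u$ in
place of the one on the gradient.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the local balance of energy for the Navier-Stokes system
\begin{equation}\label{nse}
u_t+\diver(u\otimes u)+\n p=\nu\Delta u,\qquad \diver u=0,
\end{equation}
on $Q=[0,T]\times\R^3$. By a weak solution we mean a pair $(u,p)$, with
$u$ locally square integrable, that solves \eqref{nse} in the sense of
distributions on $(0,T)\times\R^3$. The pressure will always be
\begin{equation}\label{press}
p=\sum_{i,j=1}^3R_iR_j(u_iu_j),
\end{equation}
with $R_i$ the Riesz transforms. We abbreviate $L^r(0,T;X(\R^3))$ to
$L^rX$, and write $C_wL^2$ for the weakly continuous maps from $[0,T]$ to
$L^2(\R^3)$. Open sets and supports are taken relative to $Q$, so a
compactly supported function need not vanish at $t=0$ or $t=T$.

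The solutions constructed by Leray \cite{Leray} lie in
$C_wL^2\cap L^2H^1$ and satisfy an energy inequality. Equality is known
under additional assumptions: $u\in L^4L^4$ (Lions \cite{Lions}),
$u\in L^rL^m$ with $2/r+2/m=1$ and $m\geq4$ (Shinbrot \cite{Shinbrot}),
or a square integrable pressure (Kukavica \cite{Kukavica}). The criteria
of \cite{ccfs,cfs} involve fractional derivatives and scale like the space
$L^3L^{9/2}$. Shvydkoy \cite{S} conjectured that membership in this space
is enough, and proved the following theorem.

\begin{theorem}[Shvydkoy \cite{S}]\label{T:main}
Let $\Gamma=\{(t,s(t)):0\leq t\leq T\}$, where
$s\in C^{1/2}([0,T];\R^3)$. Suppose that $(u,p)$ is a weak solution of
\eqref{nse}--\eqref{press} such that
\begin{itemize}
\item[(i)] $u\in C_wL^2\cap L^2H^1\cap L^3L^{9/2}$;
\item[(ii)] $\n u\in L^3L^{9/5}$ locally away from $\Gamma$.
\end{itemize}
Then for every $\phi\in C_c^\infty(Q)$ and every $t\in[0,T]$,
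\begin{multline}\label{gee}
\int_{\R^3}|u(t)|^2\phi(t)+2\nu\int_0^t\!\int_{\R^3}|\n u|^2\phi
=\int_{\R^3}|u(0)|^2\phi(0)\\
+\int_0^t\!\int_{\R^3}\left[|u|^2(\phi_t+\nu\Delta\phi)
+(|u|^2+2p)\,u\cdot\n\phi\right].
\end{multline}
\end{theorem}

Condition (ii) is understood as it is used in \cite{S}:
$\one_K\n u\in L^3L^{9/5}$ for each compact $K\subset Q\setminus\Gamma$.

The proof in \cite{S} extends and smooths the curve, builds a cut-off
$\chi_\e$ around the smoothed curve, and tests the equation with the
twice mollified field $(u_\delta\phi\chi_\e)_\delta$. The nonlinear term
is split in three by the commutator identity of Constantin, E and Titi
\cite{CET}, and five errors containing derivatives of $\chi_\e$ are
estimated one at a time. Our purpose is to show that most of this work can
be avoided, for two reasons.

First, in rotational form the nonlinearity is a gradient, which joins the
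pressure, plus the Lamb vector $\curl u\times u$, which is orthogonal to
$u$ at every point. Away from $\Gamma$ the Lamb vector lies in the dual of
$L^3L^{9/2}$. It therefore drops out of the energy balance by H\"older's
inequality, and no commutator appears.

Second, we keep the energy balance in first order form, so that Lipschitz
test functions are allowed. A truncated distance to $\Gamma$ is then an
admissible cut-off, and the curve need not be smoothed. The whole energy
flux, including its viscous and pressure parts, lies in $L^1L^{3/2}$, and
one estimate removes the cut-off.

Several ingredients come from earlier work. The plan of proving the
balance off the singular set before introducing a cut-off is that of
Shvydkoy \cite{S2} and Leslie and Shvydkoy \cite{LS}, where the first step
rests on the identity of \cite{CET}. Lipschitz cut-offs are used in
\cite{LS}, built from coverings. (The space-time results there concern
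sets of parabolic dimension at most $1$, whereas $\Gamma$ has parabolic
dimension $2$.) The scales $\e$ and $\e^2$ of our cut-off are those of
\cite{S}; see also \cite{TY} for the heat equation. Berselli and
Chiodaroli \cite{BC} obtained the energy equality from the global
condition $\n u\in L^3L^{9/5}$ through absolute convergence of the
trilinear term. The rotational form is classical, and has been applied to
energy conservation, for instance in \cite{BCS}. The functional $D$ below
is a form of the defect of Duchon and Robert \cite{DR}, and De Rosa,
Drivas and Inversi \cite{DDI} study the support of such defects through
the integrability of a density and a flux.

Section~\ref{S:proof} contains the complete proof. Beyond elementary real
analysis it uses only the embedding $H^1(\R^3)\subset L^6(\R^3)$ and the
boundedness of the $R_i$ on $L^{9/4}(\R^3)$, see \cite{Stein}.
Section~\ref{S:ext} draws a stronger statement from the same argument.

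\section{Proof of \thm{T:main}}\label{S:proof}

The hypotheses pass to every interval $[0,t]$, so it is enough to prove
\eqref{gee} for $t=T$. Put
$$
\ell=\curl u\times u,\qquad q=p+\tfrac12|u|^2 .
$$
By (i) and \eqref{press}, $\ell\in L^2L^1$ and $q\in L^{3/2}L^{9/4}$. For
a divergence-free field in $H^1$ the product rule gives
$\diver(u\otimes u)=\ell+\frac12\n|u|^2$. Hence
\begin{equation}\label{rot}
u_t=\nu\Delta u-\n q-\ell,\qquad\text{and}\qquad \ell\cdot u=0\ \text{ a.e.}
\end{equation}
Define the energy density, flux and dissipation by
$$
E=|u|^2,\qquad F=2qu-\nu\n|u|^2,\qquad G=2\nu|\n u|^2 .
$$
Since $u\in L^2L^6\cap L^3L^{9/2}$ and
$\frac49+\frac29=\frac16+\frac12=\frac23$, H\"older's inequality gives
\begin{equation}\label{EFG}
E\in L^1L^3,\qquad F\in L^1L^{3/2},\qquad G\in L^1L^1 .
\end{equation}
For a compactly supported Lipschitz function $\phi$ on $Q$, set
\begin{equation}\label{defect}
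D(\phi)=\left[\int_{\R^3}E\phi\,dx\right]_{t=0}^{t=T}
+\iint_Q\left(G\phi-E\phi_t-F\cdot\n\phi\right).
\end{equation}
If $\phi$ is smooth, one integration by parts in the term
$\nu\n|u|^2\cdot\n\phi$ shows that \eqref{gee} is the statement
$D(\phi)=0$.

\medskip
\noindent\emph{Step 1: $D(\phi)=0$ if $\supp\phi$ does not meet $\Gamma$.}
Let $f_\delta$ denote the convolution of $f$ in $x$ with a standard
mollifier supported in $|x|\leq\delta$. By \eqref{rot}, for each $x$,
$$
\partial_tu_\delta=\nu\Delta u_\delta-\n q_\delta-\ell_\delta
$$
in distributions on $(0,T)$. The right side belongs to $L^1L^\infty$, and
$u_\delta(\cdot,x)$ is continuous because $u\in C_wL^2$. So
$u_\delta(\cdot,x)$ is absolutely continuous on $[0,T]$. Multiply by
$2u_\delta\phi$ and integrate by parts, using $\diver u_\delta=0$. This
gives
\begin{equation}\label{moll}
D_\delta(\phi)=-2\iint_Q\phi\,\ell_\delta\cdot u_\delta,
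\end{equation}
where $D_\delta$ is \eqref{defect} with $E,F,G$ formed from
$(u_\delta,q_\delta)$ in place of $(u,q)$.

Let $\delta\to0$. Then $u_\delta\to u$ in $L^2H^1\cap L^3L^{9/2}$ and
$q_\delta\to q$ in $L^{3/2}L^{9/4}$, so the corresponding $E,F,G$ converge
in the spaces \eqref{EFG}. Also $u_\delta(t)\to u(t)$ in $L^2$ for
$t=0,T$. Thus $D_\delta(\phi)\to D(\phi)$.

For the right side of \eqref{moll}, take a compact neighborhood
$K\subset Q\setminus\Gamma$ of $\supp\phi$. By (i), (ii) and
$\frac59+\frac29=\frac79$,
\begin{equation}\label{lamb}
\one_K\ell\in L^{3/2}L^{9/7}.
\end{equation}
For small $\delta$ we have $\phi\ell_\delta=\phi(\one_K\ell)_\delta$, and
so $\phi\ell_\delta\to\phi\ell$ in $L^{3/2}L^{9/7}$. These exponents are
conjugate to those of $L^3L^{9/2}$. Therefore
$$
D(\phi)=-2\iint_Q\phi\,\ell\cdot u=0 .
$$

\medskip
\noindent\emph{Step 2: $D(\phi)=0$ for every $\phi$.}
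For $\e>0$ let
$$
d_\e(t,x)=\min_{0\leq\tau\leq T}
\left(\frac{|t-\tau|}{\e^2}+\frac{|x-s(\tau)|}{\e}\right),
\qquad \chi_\e=\min\{1,(d_\e-1)_+\}.
$$
Then $\chi_\e$ vanishes near $\Gamma$. By the triangle inequality it is
Lipschitz, with $|\partial_t\chi_\e|\leq\e^{-2}$ and
$|\n\chi_\e|\leq\e^{-1}$ a.e. Let $H$ be the H\"older constant of $s$. If
$\chi_\e(t,x)<1$, then $d_\e(t,x)<2$, and a minimizing $\tau$ gives
$$
|x-s(t)|\leq|x-s(\tau)|+H|t-\tau|^{1/2}\leq2(1+H)\e .
$$
So $\chi_\e=1$ on the open set $\{(t,x):x\notin B_\e(t)\}$, where
$B_\e(t)$ is the closed ball of radius $2(1+H)\e$ about $s(t)$. In
particular, for every $t$ we have $\chi_\e(t,x)\to1$ as $\e\to0$ whenever
$x\neq s(t)$.

By Step 1, $D(\phi\chi_\e)=0$. Expand this by the product rule. The terms
in which $\chi_\e$ is not differentiated tend to $D(\phi)$ by dominated
convergence. For the rest, H\"older's inequality and
$|B_\e(t)|\leq C\e^3$ give
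\begin{align*}
\left|\iint_Q\phi\,(E\,\partial_t\chi_\e+F\cdot\n\chi_\e)\right|
&\leq\|\phi\|_\infty\int_0^T\!\!\int_{B_\e(t)}
\left(\frac{E}{\e^2}+\frac{|F|}{\e}\right)dx\,dt\\
&\leq C\int_0^T\!\left(\|E\|_{L^3(B_\e(t))}+\|F\|_{L^{3/2}(B_\e(t))}\right)dt,
\end{align*}
with $C$ independent of $\e$. By \eqref{EFG}, the last integrand tends to
$0$ for a.e.\ $t$ and is bounded by the integrable function
$\|E(t)\|_3+\|F(t)\|_{3/2}$. So the integral tends to $0$, and
$D(\phi)=0$. \qed

\section{Extensions}\label{S:ext}

Condition (ii) entered only through \eqref{lamb}, and both steps of the
proof are local. This lets us weaken (ii) and enlarge the exceptional set.
For the Euler equations, locally finite unions of singular sets are
treated in \cite{S2} by multiplying cut-offs. Here the union may be
countable, with no common bound on the H\"older constants.

\begin{theorem}\label{T:ext}
Let $\Gamma_1,\Gamma_2,\dots$ be graphs of curves in
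$C^{1/2}([0,T];\R^3)$, and let $(u,p)$ be a weak solution of
\eqref{nse}--\eqref{press} satisfying {\rm(i)}. Suppose that each point of
$Q\setminus\bigcup_j\Gamma_j$ has a neighborhood $V$ in $Q$ with
$$
\one_V\,(\curl u\times u)\in L^{3/2}L^{9/7}.
$$
Then \eqref{gee} holds for every $\phi\in C_c^\infty(Q)$ and every
$t\in[0,T]$.
\end{theorem}

\begin{proof}
Again we may take $t=T$. Say that $D$ vanishes on an open set
$U\subset Q$ if $D(\phi)=0$ for all Lipschitz $\phi$ with compact support
in $U$. By a partition of unity there is a largest such set; call its
complement $S$. Step 1 shows that $S\subset\bigcup_j\Gamma_j$.

Suppose $S\neq\emptyset$. Since $S$ and the $\Gamma_j$ are closed, Baire's
theorem provides an index $j$ and an open set $U$ with
$\emptyset\neq S\cap U\subset\Gamma_j$. Let $\phi$ be Lipschitz with
compact support in $U$, and let $\chi_\e$ be the cut-off associated with
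$\Gamma_j$. The support of $\phi\chi_\e$ misses $S$, so
$D(\phi\chi_\e)=0$, and the limit in Step 2 gives $D(\phi)=0$. Thus $D$
vanishes on $U$, contradicting $S\cap U\neq\emptyset$.
\end{proof}

In particular, \thm{T:main} remains true if (ii) is imposed on the
vorticity alone.

We close with a comment on the end points of the time interval. Suppose
that (ii) is assumed only for compact sets that also avoid $t=0$ and
$t=T$. Applying \thm{T:main} on $[t_0,t]$ gives the generalized energy
equality between any two times $0<t_0<t<T$. It extends by a passage to
the limit to $t_0=0$ or $t=T$ whenever $u$ is strongly continuous in $L^2$
there, as Leray's solutions are at $0$. Without such continuity our proof,
like the one in \cite{S}, uses (ii) up to the end points. To dispense with
it would be to prove the $L^3L^{9/2}$ conjecture at a first blow-up time
$T$, where the interior condition holds for any curve, and we make no such
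claim.

\end{document}
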